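\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cw}{\mathbf{c}}
\allowdisplaybreaks

\title{Cyclic Ergodic Alignment: The Secrecy Capacity Region of the Fading
Multiple Access Wiretap Channel to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the ergodic secrecy capacity region of the two-user
fading multiple access wiretap channel (MAC-WT) to within $13.5$ bits per user.
The approximating region is an explicit polygon, and the gap depends neither on
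the powers nor on the fading distribution. The channel state is known causally
to all nodes, and its distribution is only required to be invariant under the
rotation of one coefficient by $2\pi/3$. This includes Rayleigh fading with
arbitrary variances. Our scheme, cyclic ergodic alignment (CEA), groups three
fading states so that the users' signals meet in one order at the legitimate
receiver and in a cyclically shifted order at the eavesdropper. It then applies
linear codes across all fading magnitudes. We show that coding separately for
each set of magnitudes can lose an unbounded number of bits. For $K$ users, we
find the secrecy capacity region to within a gap that is independent of all $K$
powers. Finally, for two users with unit-variance Rayleigh fading and equal
powers, we reduce the gap to $2.5$ bits per user at every SNR.
\end{abstract}

\section{Introduction}
The study of secrecy over noisy channels began with Wyner's wiretap channel
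\cite{wyn} and its generalization by Csisz\'ar and K\"orner \cite{ck}. Tekin and
Yener \cite{TY} studied the multiple access wiretap channel (MAC-WT) and proposed
cooperative jamming. Ekrem and Ulukus \cite{EU} showed that Gaussian signaling
is within half a bit of optimal for a class of channels with a weak eavesdropper.
However, the rates of i.i.d.\ Gaussian signaling saturate as the signal-to-noise
ratio (SNR) grows.

For the two-user Rayleigh fading MAC-WT, Bassily and Ulukus \cite{BU} overcame
this saturation with ergodic secret alignment (ESA), which builds on ergodic
interference alignment \cite{NGJV}. ESA repeats each symbol in two slots, chosen
so that the users are orthogonal at the legitimate receiver and superimposed at
the eavesdropper. The main theorem of \cite{BU} is the resulting achievable
region, whose sum rate grows as $\frac12\log(\mathrm{SNR})$. It comes without a
converse.

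The optimal growth rate has since been found. For generic fixed gains, Xie and
Ulukus showed that two users have $2/3$ secure degrees of freedom (DoF) in total
\cite{XU1}, and they obtained the secure DoF region for $K$ users \cite{XU2}.
Reference \cite{MXU} attains the same sum DoF under fading. These results fix
the channel statistics and let a common power tend to infinity, so they do not
bound the distance to capacity at a given SNR or for links of very different
strengths. For fixed gains, finite-SNR achievable rates appear in \cite{BSP}.
The works closest to ours also treat fixed gains. Fritschek and Wunder \cite{FW}
gave bounds on the sum capacity for equal eavesdropper gains, which are within a
constant of each other for certain parameters. Chen and Geng \cite{CG} found the
generalized secure DoF of the symmetric channel in which the second user is only
a helper. To our knowledge, no constant-gap characterization of the fading
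region has appeared.

In this paper, we give such a characterization, and it is uniform over fading
distributions. We exhibit a polygon $\cR$, defined by expectations of elementary
functions of the four link strengths. Every point of $\cR$ is achievable after a
loss of $8.16$ bits per user (Theorem~\ref{th:ach}). Every achievable pair lies
in $\cR$ after a loss of $5.33$ bits per user (Theorem~\ref{th:gap}). The
converse allows arbitrary codes and power control, and even non-causal state
knowledge.

Our scheme, \emph{cyclic ergodic alignment} (CEA), combines several known ideas.
Matching fading states through roots of unity comes from \cite{NGJV}. The pattern
in which jamming signals overlap at the legitimate receiver while each covers a
message at the eavesdropper comes from \cite{XU1}. Decoding sums of linear
codewords, and bounding leakage by the carries of such sums, come from
\cite{NG,HY}. Signals placed below the noise level of one receiver are used in
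\cite{ETW,CG}. What is new is the cyclic arrangement. Signals that must cover
each other share a linear code, but the legitimate receiver never has to separate
two signals with the same code. It therefore faces an ordinary fading MAC, and
one code can span all fading magnitudes. As we will see, such joint coding is
necessary.

In addition, we extend CEA to $K$ users with arbitrary unequal powers and prove a
matching converse (Theorem~\ref{th:K}). Here the gap depends on $K$ and on the
fading distribution, but not on the powers. Finally, we give sharper numerical
bounds for unit-variance Rayleigh fading (Theorem~\ref{th:ray}).

\section{System Model}
There are $K\ge2$ users. The legitimate receiver and the eavesdropper observe
\begin{align}
Y=\sum_{k=1}^K h_kX_k+N,\qquad Z=\sum_{k=1}^K g_kX_k+N'
\end{align}
where $N,N'$ are independent $\mathcal{CN}(0,1)$ noises. The state
$\Omega=(h_1,\dots,h_K,g_1,\dots,g_K)$ is i.i.d.\ in time and is revealed
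causally to every node. Its entries may be dependent. We assume that
$E\log(1+|h_k|^2)$ and $E\log(1+|g_k|^2)$ are finite. Logarithms are to base $2$.

User $k$ has a uniform message $W_k$ of rate $R_k$ and private randomness, all
independent. Its power, averaged over time, fading and its own randomness, is at
most $\bar P_k$. Write $W=(W_1,\dots,W_K)$ and $X=(X_1,\dots,X_K)$. As in
\cite{BU}, a rate tuple is achievable if the error probability and
$\frac1nI(W;Z^n|\Omega^n)$ vanish as the block length $n$ grows. The secrecy
capacity region $\cC$ is the closure of the set of achievable tuples. It is
convex by time sharing. For a set $\mathcal A$ of rate tuples, let
\begin{align}
\mathcal A\ominus\Delta=\big\{\big((R_1-\Delta)^+,\dots,(R_K-\Delta)^+\big):
(R_1,\dots,R_K)\in\mathcal A\big\}
\end{align}

\section{Previously Known Results}
For two users and Rayleigh fading, the sum-rate constraint of the ESA region
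\cite[Theorem~2]{BU} is
\begin{align}
R_1+R_2\le\frac12E\log\frac{(1+2|h_1|^2P_1)(1+2|h_2|^2P_2)}
{1+2|g_1|^2P_1+2|g_2|^2P_2},\qquad E[P_k]\le\bar P_k \label{esa}
\end{align}
The secure DoF region for generic fixed gains is \cite{XU2}
\begin{align}
\cD_K=\Big\{d\ge0:\ d_k+(K-1)\sum_{l=1}^Kd_l\le K-1\ \text{ for all }k\Big\}
\end{align}

We will remove residual leakage with the following weak form of the standard
MAC-WT inner bound \cite{TY}. Since our alphabets are continuous, we include a
proof in Appendix~\ref{app:A}.

\begin{Lem}\label{lem:wt}
Consider a memoryless MAC-WT. Let the pairs $(V_k,X_k)$ be conditionally
independent given $Q$ and meet the power constraints strictly. If
$I(V_\cS;Z|Q)\le\sum_{k\in\cS}\Lambda_k$ for every set $\cS$ of users, then the
rates $(I(V_k;Y|Q)-\Lambda_k)^+$ lie in the secrecy capacity region.
\end{Lem}

We also use two results on polyhedra. Write $x(\cS)=\sum_{i\in\cS}x_i$. Let $f$
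be a polymatroid rank function on a finite set $\cI$, i.e., monotone and
submodular with $f(\emptyset)=0$. For every $x\ge0$, Edmonds \cite{Ed} showed that
\begin{align}
\max\big\{x'(\cI):0\le x'\le x,\ x'(\cS)\le f(\cS)\ \forall\cS\big\}
=\min_{\cS}\big\{f(\cS)+x(\cI\setminus\cS)\big\} \label{edm}
\end{align}
Hoffman \cite{Hof} showed that a point which violates each inequality of a
feasible system $Ax\le b$ by at most $\zeta$ is within distance $c\zeta$ of a
solution, where $c$ depends only on $A$.

Finally, if $U_1,\dots,U_K$ are conditionally independent given $V$, and $N$ is
an independent noise, then the chain rule gives
\begin{align}
\max_kI(U_k;U_k+N|V)\le I\Big(U_1,\dots,U_K;\sum_kU_k+N\Big|V\Big)
\le\sum_kI(U_k;U_k+N|V) \label{sub}
\end{align}

\section{Cyclic Ergodic Alignment (CEA)}
In this section, we develop the two ingredients of the scheme for any $K$.

\subsection{Grouping of Fading States}
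Let $\Gamma$ be a finite abelian group and let $e_1,\dots,e_K\in\Gamma$. For a
character $\chi$ of $\Gamma$, let $\Omega^\chi$ be the state obtained by replacing
each $g_k$ with $\chi(e_k)g_k$. Suppose that every $\Omega^\chi$ has the same
distribution as $\Omega$. Consider $|\Gamma|$ slots with states $\Omega^\chi$.
In slot $\chi$, user $k$ sends
$|\Gamma|^{-1/2}\sum_a\overline{\chi(a)}X_{k,a}$. After inverting this unitary
transform, the two receivers have
\begin{align}
Y_a=\sum_kh_kX_{k,a}+N_a,\qquad Z_a=\sum_kg_kX_{k,a+e_k}+N'_a,\qquad a\in\Gamma
\label{al}
\end{align}
We call (\ref{al}) the \emph{aligned channel} and $a$ a \emph{sub-channel}.

Exact matches need not occur, so we quantize. An \emph{$\epsilon$-quantizer} is a
finite-valued function $\hat\Omega$ of $\Omega$ that either approximates every
coefficient to within $\epsilon<1$ or declares the state silent. An \emph{aligned
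block} consists of $n$ uses of (\ref{al}) with a fixed state sequence, whose
empirical distribution tends to that of $\hat\Omega$. Its inputs are zero in
silent states and have average power at most $\bar P_k$. Powers, rates and
informations of a block are normalized by $n|\Gamma|$.

\begin{Lem}\label{lem:match}
Suppose that, for aligned blocks with $n\to\infty$, there are pairs $(V_k,X_k)$,
conditionally independent given $Q$, with $I(V_k;Y|Q)\ge R_k-o(1)$ and
$I(V_\cS;Z|Q)\le\sum_{k\in\cS}\Lambda_k+o(1)$ for all $k$ and $\cS$. Then $\cC$
contains the rates $(R_k-\Lambda_k-\eta)^+/(1+\epsilon)$. Here $\eta$ depends only
on $\epsilon$ and the powers, and $\eta\to0$ as $\epsilon\to0$.
\end{Lem}
The proof is in Appendix~\ref{app:A}. We will always let $\epsilon$ and the
probability of silence tend to zero at the end.

\subsection{Linear Codewords}
Let $[x]$ be the coordinatewise reduction of $x\in\mathbb C^n$ modulo
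$\sqrt6\,\mathbb Z[\mathrm i]$ into the centered square of side $\sqrt6$. A
uniform point of this square has power $1$ and differential entropy $\log6$. A
\emph{generator} $\gamma$ is a vector of $n$ independent uniform points. The
codeword with generator $\gamma$ and integer \emph{label} $w$ is
\begin{align}
\cw(\gamma,w)=[w\gamma+\mathbf d]
\end{align}
where every transmitted codeword has its own independent uniform dither
$\mathbf d$. A label of rate $r$ is uniform on
$\{1,\dots,\lfloor2^{nr}\rfloor\}$. Distinct generators are independent. The
generators and dithers form the variable $Q$, so they are public. Given all labels
and generators, the transmitted codewords are independent and uniform.

A \emph{stream} $\xi$ is a sum of codewords with a common generator, and its
label is the sum of their labels. The label and $Q$ determine $[\xi]$. What they
leave undetermined is the \emph{carry} $\xi-[\xi]$. The sum of two independent
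uniform variables on an interval has half a nat more differential entropy than
either summand. Hence, for a stream of two codewords,
\begin{align}
H(\xi\,|\,[\xi])=\log e\quad\text{per complex symbol}\label{carry}
\end{align}

\begin{Lem}\label{lem:dec}
Let $Y=\sum_{i\in\cI}\alpha_i\xi_i+N$, where the streams have distinct
generators, and the amplitudes $\alpha_i$ and the variance $\sigma^2$ of the
Gaussian noise are functions of $\hat\Omega$. The single-letter quantity
$f(\cS)=I([\xi]_\cS;Y|[\xi]_{\cS^c},\hat\Omega)$ is a polymatroid rank function,
and for $\cS\ne\emptyset$,
\begin{align}
f(\cS)\ge E\max_{i\in\cS}\log^+\frac{|\alpha_i|^2}{\sigma^2}-\log\frac{\pi e}6
-\sum_{i\in\cI}H(\xi_i|[\xi_i]) \label{fS}
\end{align}
Fix $\zeta>0$. Suppose that, for every $\cS\neq\emptyset$, at most
$2^{n(f(\cS)-\zeta)}$ possible label vectors differ from the true one exactly on
$\cS$. Then the labels can be decoded from $(Y^n,Q)$ with vanishing error
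probability.
\end{Lem}

\begin{proof}
The function $f$ is the rank function of a MAC with independent inputs $[\xi_i]$.
Condition on the state. By the chain rule,
\begin{align*}
I(\xi_\cS;Y|\xi_{\cS^c})\le I(\xi_\cI;Y|[\xi]_{\cS^c})
\le I([\xi]_\cS;Y|[\xi]_{\cS^c})+\sum_iH(\xi_i|[\xi_i])
\end{align*}
The left side is nonnegative. For each $i\in\cS$, it is also at least
$\log(6|\alpha_i|^2)-\log(\pi e\sigma^2)$, because a sum of independent terms has
at least the entropy of one term. Averaging gives (\ref{fS}).

The decoder accepts a label vector if, for every nonempty $\cS$, the information
density corresponding to $f(\cS)$ exceeds $n(f(\cS)-\zeta/2)$. The true vector
$w$ is accepted with probability tending to one by the law of large numbers. If
$w'$ differs from $w$ exactly on $\cS$, its reduced streams
$[\xi_i+(w_i'-w_i)\gamma_i]$, $i\in\cS$, are uniform and independent of each other
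and of all transmitted signals. By Markov's inequality, $w'$ is accepted with
probability at most $2^{-n(f(\cS)-\zeta/2)}$. A union bound completes the proof.
\end{proof}

\section{The CEA Scheme for Two Users}\label{sec:two}
Let $K=2$ and write $k'=3-k$. In this section and the next, we absorb
$\sqrt{\bar P_k}$ into $h_k$ and $g_k$, so that $\bar P_k=1$. Let $A_k=|h_k|^2$
and $B_k=|g_k|^2$ be the resulting SNRs. For each state, define
\begin{align}
F&=\max\left\{1,\frac{B_1}{\max(1,A_1)},\frac{B_2}{\max(1,A_2)}\right\},&
G&=\max\{F,\min(B_1,B_2)\}\label{FG}\\
\pi_k&=\frac F{\max(F,B_k)},& \tau_k&=\frac G{\max(G,B_k)}\\
p_k&=\log^+(A_k\pi_k),& m&=\log(G/F)
\end{align}
and let $p=\max(p_1,p_2)$ and $\delta_k=p-p_k$. Here $F$ is the level to which a
user can raise the eavesdropper's noise while staying below the noise of the
legitimate receiver. User $k$ can hide $p_k$ bits under this level. Above it,
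there are $m$ bits in which the two users overlap at the eavesdropper.

If $m=0$, then $\tau_k=\pi_k$. If $m>0$, then $B_k\ge G>F$ for both users, and
(\ref{FG}) forces $A_k>1$ and $A_k\pi_k\ge1$. Therefore
\begin{align}
\log^+(A_k\tau_k)=p_k+m\ \text{ always},\qquad B_k\tau_k=G\ \text{ if }m>0
\label{ht}
\end{align}
Let $\cR$ be the set of nonnegative pairs that satisfy, for $k=1,2$,
\begin{align}
R_k&\le E[p_k+m]\label{Ra}\\
R_1+R_2&\le E\max(p_k+m,\,p)\label{Rb}\\
R_1+R_2+R_k&\le E[p+p_k+m]\label{Rc}\\
R_1+R_2&\le E\big[p+\tfrac23m\big]\label{Rd}
\end{align}

We take $\Gamma=\mathbb Z_3$, $e_1=0$ and $e_2=1$. Thus $X_{1,a}$ meets $X_{2,a}$
at the legitimate receiver and meets $X_{2,a+1}$ at the eavesdropper. We choose
the quantized gains to be nonzero, and put $D_k=A_k\tau_k$ and
$D=\min(D_1,D_2)$. In sub-channel $a$, user $k$ sends the sum of the following
four codewords, scaled in each state to the indicated power. All labels are
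independent.
\begin{center}
\begin{tabular}{l|c|c|c|c}
codeword & rate & power & generator, user 1 & generator, user 2\\ \hline
private & $r_k$ & $\pi_k/4$ & its own & its own\\
paired & $s$ & $\tau_k/4$ & $\gamma'_a$ & $\gamma'_{a-1}$\\
jamming & $t$ & $\tau_kD/(4D_k)$ & $\gamma_a$ & $\gamma_a$\\
covered & $t$ & $\tau_kD/(4D_{k'})$ & $\gamma_{a+1}$ & $\gamma_{a-1}$
\end{tabular}
\end{center}
The private and covered labels are messages, as are the paired labels of one
designated user. The remaining labels are private randomness. We choose the phases
so that the jamming codewords are in phase at the legitimate receiver. At the
eavesdropper, the paired codewords are in phase, and each covered codeword is in
phase with the other user's jamming codeword. Finally, in states with $F>1$, one
user $j$ attaining the maximum that defines $F$ replaces its private symbol with
Gaussian noise of the same power. For this user, $A_j\pi_j\le1$, $p_j=0$ and
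$B_j\pi_j=F$.

The two jamming codewords arrive in $Y_a$ with the same amplitude and form one
stream. So $Y_a$ contains seven streams, with distinct generators. Define the
\emph{height} of a stream with amplitude $\alpha$ as $\log^+(4|\alpha|^2)$. By
(\ref{ht}), the heights are
\begin{align}
\begin{array}{llll}
\text{private }k: & p_k, &\quad\text{paired }k: & p_k+m,\\
\text{jamming}: & p+m-\delta_1-\delta_2, &\quad\text{covered }k: & (p+m-2\delta_k)^+
\end{array}\label{heights}
\end{align}
The following lemma, proved in Appendix~\ref{app:B}, selects the rates.

\begin{Lem}\label{lem:split}
For every $(R_1,R_2)\in\cR$, there are nonnegative $r_1,r_2,s_1,s_2,t$ with
$R_k=r_k+s_k+t$ such that, with $s=s_1+s_2$, the total rate of any set of the seven
streams is at most the expectation of the largest height in that set.
\end{Lem}

\begin{Theo}\label{th:ach}
Suppose that the distribution of $\Omega$ is unchanged when $g_2$ is multiplied by
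$e^{2\pi\mathrm i/3}$. Then, for the two-user fading MAC-WT,
$\cR\ominus8.16\subseteq\cC$.
\end{Theo}

\begin{proof}
The functions $p_k$ and $m$ are nonnegative and continuous in the state. We set
them to zero in silent states. By Fatou's lemma, the polygon of $\hat\Omega$
contains $(1-o(1))\cR$ as the quantizer is refined. By Lemma~\ref{lem:match}, it
suffices to treat a point $(R_1,R_2)$ of this polygon on aligned blocks.

\emph{Reliability.} Let $x$ be the vector of seven rates given by
Lemma~\ref{lem:split}. The noise variance in $Y_a$ is at most $5/4$, and only the
jamming stream has a carry. Hence (\ref{carry}) and (\ref{fS}) give
\begin{align}
x(\cS)\le f(\cS)+c\quad\text{for all }\cS,\qquad c=\log5+\log\frac{\pi e}6+\log e
\end{align}
The function $f$ is the same in all three sub-channels. By (\ref{edm}), there is
$x'$ with $0\le x'\le x$, $x'(\cS)\le f(\cS)$ for all $\cS$, and
$x'(\cI)\ge x(\cI)-c$. Replace each of $r_1,r_2,s,t$ by the smallest entry of $x'$
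among the streams that use it. This lowers $r_1+r_2+s+t$ by at most $c$. Then
shrink all rates by a factor arbitrarily close to one. A stream of rate zero has no
wrong labels, and the label of the jamming stream takes at most $2\cdot2^{nt}$
values. So Lemma~\ref{lem:dec} applies. Let $V_k$ be the message labels of user $k$.
By Fano's inequality, $I(V_k;Y|Q)$ equals their rate up to $o(1)$.

\emph{Leakage.} The six non-private codewords in $Z_a$ form three pairs, with
generators $\gamma_a$, $\gamma_{a+1}$ and $\gamma'_a$. By (\ref{ht}), the two
members of a pair have equal amplitudes whenever $m>0$. Let $\Sigma$ consist of the
label sum of every pair, together with the sum of its two codewords in the states
with $m>0$. Then
\begin{align}
I(V_\cS;Z|Q)\le I(V_\cS;\Sigma|Q)+I(V_\cS;Z|\Sigma,Q)\label{leak}
\end{align}
Given $Q$, the pairs are independent. Each contains one message label and one random
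label with the same range, so its label sum reveals at most one bit per block about
the message. By (\ref{carry}), its carries add at most $\log e$ bits per use with
$m>0$. Each user has messages in at most two pairs per sub-channel. Thus the first
term of (\ref{leak}) is at most $2|\cS|\Pr(m>0)\log e+o(1)$.

For the second term, subtract from $Z$ the sums contained in $\Sigma$ and use the
Gaussian maximum entropy bound. Every remaining codeword has received power at most
$F/4$. If $F>1$, the Gaussian noise has power at least $F/4$, and there remain one
codeword when $m>0$ and seven when $m=0$. If $F=1$, the noise has power $1$, and
there remain two and eight codewords, respectively. Hence this term is at most
$\Pr(m>0)+3\Pr(m=0)$. Since $3<1+2\log e$, we may take $\Lambda_k=1+2\log e$.

Now $c+1+2\log e<8.16$. In terms of the original rates of Lemma~\ref{lem:split}, we
therefore achieve $(r_1+t+s,\,r_2+t)$ and $(r_1+t,\,r_2+t+s)$, each after a loss of
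$8.16$ bits per user. The pair $(R_1,R_2)$ is a convex combination of these two.
Time sharing and the convexity of $(\cdot)^+$ complete the proof.
\end{proof}

\section{Secrecy Capacity to Within a Constant Gap}\label{sec:gap}
In this section, we show that no scheme can do much better than $\cR$. As in
\cite{XU1,FW,CG}, the proof weighs the randomness that one user must supply to
protect the other against the room that this randomness takes up at the legitimate
receiver. Our side information varies with the state and keeps the users
conditionally independent, so the argument applies to codes that span all states.

\begin{Theo}\label{th:gap}
For the two-user fading MAC-WT with any fading distribution, and even with non-causal
state knowledge, $\cC\ominus5.33\subseteq\cR$. Consequently, under the assumption of
Theorem~\ref{th:ach},
\begin{align}
\cC\ominus13.5\ \subseteq\ \cR\ominus8.16\ \subseteq\ \cC
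\end{align}
That is, CEA is within $13.5$ bits per user of the entire secrecy capacity region,
for all powers and all such fading distributions.
\end{Theo}

\begin{proof}
All signals below are $n$-vectors. All entropies and informations are conditioned on
$\Omega^n$ and divided by $n$, and we omit terms that vanish with $n$. Let $q_k$ be
the power of user $k$ in a given slot, conditioned on $\Omega^n$. Let $\bar E$ denote
the average over slots and fading, so that $\bar Eq_k\le1$. With new independent
$\mathcal{CN}(0,1)$ noises $N_1,\dots,N_4$, define in each slot
\begin{gather*}
Y_k=h_kX_k+N,\qquad S_k=g_kX_k+\sqrt FN_k\\
\tilde Z=Z+\sqrt{F-1}\,N_3,\qquad T=g_jX_j+\sqrt GN_4
\end{gather*}
where $j$ is the user with the larger $B_j$ in that slot, and $j=1$ in a tie. Each
coordinate of $T$ involves only one user. So the users remain independent given $T$
and any of $S_1,S_2,W_1,W_2$. Put
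\begin{align*}
\ell_k=I(W_k;T),\quad \ell_0=I(W;\tilde Z|T),\quad r_k=H(W_k|T,S_k),\quad
u_k=I(X_k;Y_k|W,T)
\end{align*}

\emph{Consequences of secrecy.} Since $B_{j'}\le G$ and $G\ge1$, the power of $T-Z$
is at most $G(2+q_1+q_2)$. The secrecy constraint therefore gives
\begin{align}
\ell_0+\ell_1+\ell_2=I(W;T,\tilde Z)\le I(W;T|Z)\le\bar E\log(2+q_1+q_2)\le2
\label{ell}
\end{align}
By (\ref{sub}),
\begin{align*}
I(X_k;S_k|T)\le I(X;\tilde Z|T)=\ell_0+I(X;\tilde Z|W,T)
\le\ell_0+\sum_{l=1}^2I(X_l;S_l|W,T)
\end{align*}
Thus $I(W_k;S_k|T)\le\ell_0+I(X_{k'};S_{k'}|W,T)$. Recall that
$B_{k'}/F\le\max(1,A_{k'})$. In the slots with $A_{k'}\ge1$, the observation $S_{k'}$
is stochastically degraded with respect to $Y_{k'}$. The other slots contribute at
most $\bar E\log(1+q_{k'})\le1$. Since $R_k=\ell_k+I(W_k;S_k|T)+r_k$, we obtain
\begin{align}
R_k\le\ell_0+\ell_k+r_k+u_{k'}+1\label{key}
\end{align}

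\emph{Consequences of reliability.} Let $\Theta$ consist of $T$ and any subset of
$\{S_1,S_2\}$. Set $b_k=p_k$ if $\Theta$ includes $S_k$, and $b_k=p_k+m$ otherwise.
If $\tau_k<1$, then $k=j$, and $T/g_k$ estimates $X_k$ with mean square error
$\tau_k$. If $\tau_k=1$, the estimate $0$ has error $q_k$. So the error given $T$ is
at most $\tau_k(1+q_k)$. In the same way, the error given $S_k$ is at most
$\pi_k(1+q_k)$. Conditional independence, (\ref{ht}), the maximum entropy bound and
Jensen's inequality give
\begin{align}
I(X_k;Y_k|\Theta)\le E[b_k]+\log3,\qquad I(X;Y|\Theta)\le E\max(b_1,b_2)+\log5
\end{align}
On the other hand, Fano's inequality and (\ref{sub}) give
\begin{align}
I(X_k;Y_k|\Theta)\ge H(W_k|\Theta),\qquad
I(X;Y|\Theta)\ge H(W|\Theta)+I(X_k;Y_k|W,\Theta)
\end{align}
The last term equals $u_k$ when $\Theta$ does not include $S_k$. The possible choices
of $\Theta$ now yield
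\begin{align}
R_k-\ell_k&\le E[p_k+m]+\log3\label{c1}\\
r_k&\le E[p_k]+\log3\label{c2}\\
r_1+r_2&\le E[p]+\log5\label{c3}\\
R_k-\ell_k+r_{k'}+u_k&\le E\max(p_k+m,p)+\log5\label{c4}\\
R_1+R_2-\ell_1-\ell_2+u_k&\le E[p+m]+\log5\label{c5}
\end{align}

\emph{Combining the bounds.} Using (\ref{ell}), we obtain each inequality of $\cR$
with a constant added to its right side.
\begin{itemize}
\item Inequality (\ref{c1}) gives (\ref{Ra}) with constant $2+\log3$.
\item Adding (\ref{c4}) for $k$ and (\ref{key}) for $k'$ gives (\ref{Rb}) with
constant $3+\log5$.
\item Adding (\ref{key}) and (\ref{c2}) for $k$ and (\ref{c5}) for $k'$ gives
(\ref{Rc}) with constant $5+\log15$.
\item Adding (\ref{c3}), both cases of (\ref{key}) and both cases of (\ref{c5}), and
dividing by $3$, gives (\ref{Rd}) with constant $\frac83+\log5$.
\end{itemize}
Let $R_k'=(R_k-5.33)^+$. The first, second and fourth constants are below $5.33$, so
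$(R_1',R_2')$ satisfies (\ref{Ra}), (\ref{Rb}) and (\ref{Rd}). The third is below
$2\times5.33$, so (\ref{Rc}) holds if $R_k'>0$. If $R_k'=0$, then (\ref{Rc}) follows
from (\ref{Ra}) for $k'$.
\end{proof}

For Rayleigh fading with fixed variances and common power $P$, we have $E[p]=O(1)$ and
$E[m]=\log P+O(1)$. The secrecy sum capacity is then $\frac23\log P+O(1)$. For
$(A_1,A_2,B_1,B_2)=(P,P^\alpha,P^\alpha,P)$ and $R_2=0$, the polygon reproduces the
seven-piece curve found in \cite{CG} for fixed gains.

Theorem~\ref{th:gap} also shows that the fading MAC-WT is inseparable, a phenomenon
known for interference channels \cite{CJ}. Let the phases be uniform and independent,
and let $(A_1,A_2,B_1,B_2)$ equal $(P,P^2,P,P)$ or $(P^2,P^2,P^2,P^2)$ with equal
probability. In units of $\log P$, the values of $(p_1,p_2,m)$ are $(0,1,1)$ and
$(0,0,2)$. Up to constants, the two patterns separately have sum capacities $\log P$
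and $\frac43\log P$, with average $\frac76\log P$. The polygon of the mixture contains
$(\frac12\log P,\log P)$. Joint coding therefore gains at least $\frac13\log P-O(1)$.

Finally, the threefold symmetry in Theorem~\ref{th:ach} cannot be replaced by the sign
symmetry that ESA uses. Let $h_1=h_2=g_1=\sqrt P$, and let $g_2=\pm\sqrt P$ with equal
probability. In half of the slots, the two receivers have the same channel. Taking
their noises equal, which does not change $\cC$, gives
$R_1+R_2\le I(X;Y|Z)\le\frac12\log P+O(1)$, whereas $\cR$ reaches $\frac23\log P$.

\section{The CEA Scheme for $K$ Users}
We now restore the powers and order them as $\bar P_1\ge\dots\ge\bar P_K$. Let
$\nu_k=\log^+\bar P_k$ and $\nu_{K+1}=0$. \emph{Layer} $j$ refers to signals of power
about $2^{\nu_j}$, which users $1,\dots,j$ can afford. Let $\cR_K$ be the set of tuples
with $R_k=\sum_{j\ge k}v_{kj}$ for some nonnegative $u_j,z_j,v_{kj}$,
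$1\le k\le j\le K$, that satisfy $v_{kj}\le z_j$ and, for $i=1,\dots,K$,
\begin{align}
\sum_{j\le i}z_j&\le\sum_{j\le i}(j-1)u_j\label{Ke}\\
\sum_{j\ge i}\Big(u_j+\sum_{k\le j}v_{kj}\Big)&\le\nu_i\label{Kb}
\end{align}
Here $u_j$ is the jamming rate in layer $j$, and $z_j$ is the message rate that can be
hidden there for each user. Inequality (\ref{Ke}) lets jamming in a strong layer protect
messages in any weaker layer. For equal powers, (\ref{Ke})--(\ref{Kb}) reduce to
$R_k\le(K-1)(\nu_1-\sum_lR_l)$, so that $\cR_K=\nu_1\cD_K$.

\begin{Theo}\label{th:K}
Suppose that the distribution of $\Omega$ is invariant under separate phase rotations of
$g_1,\dots,g_K$, and that
$\theta=1+\max_k\max\{\,|\log|h_k||,\,|\log|g_k||\,\}$ has finite mean. There is a
constant $c_K$, depending only on $K$, such that for all powers,
\begin{align}
\cR_K\ominus c_KE[\theta]\subseteq\cC\qquad\text{and}\qquad
\cC\ominus c_KE[\theta]\subseteq\cR_K
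\end{align}
\end{Theo}

\begin{proof}
Implied constants in this proof depend only on $K$.

\emph{The scheme.} Take $\Gamma=\mathbb Z_L^K$ with $L\ge3$, and let $e_k$ be the unit
vectors. For $L$ large, we can quantize so that $\theta$ changes by at most $1$ and each
$\rho_k=g_k/h_k$ satisfies $\rho_k^L\in2^{\mathbb Z}$. We use independent codes for the
different quantized states. By Lemma~\ref{lem:match}, it suffices to attain, in each
non-silent state, the rates $R_k-O(\theta)$ with leakage $O(\theta)$.

Fix such a state. For $a\in\Gamma$, let $\kappa_a$ be the element of
$2^{\mathbb Z}\prod_k\rho_k^{-a_k}$ with modulus in $[\frac12,1)$. It is well defined
because $\rho_k^L\in2^{\mathbb Z}$. Each ratio $\rho_l\kappa_{a+e_l}/\kappa_a$ is a power
of two within a factor $2$ of $|\rho_l|$. Hence
\begin{align}
\rho_l\kappa_{a+e_l}=\beta\,b_l,\qquad l=1,\dots,K\label{int}
\end{align}
for a complex number $\beta$ and positive integers $b_l\le2^{O(\theta)}$, all depending on
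$a$.

By (\ref{Ke}), a greedy allocation gives $t_{ji}\ge0$, $2\le j\le i\le K$, with
$\sum_it_{ji}\le u_j$ and $\sum_j(j-1)t_{ji}=z_i$. The transmitted signal has one
\emph{component} for each $(j,i)$ with $t_{ji}>0$ and $\nu_i>0$. (If $\nu_i=0$, then
$v_{ki}=0$.) Each component has its own generators $\gamma$ and $\gamma_a$, $a\in\Gamma$.
Independently for every $a$, each user $l\le j$ draws a random label $J_l$ of rate
$(t_{ji}-C\theta)^+$. Each user $k\le i$ takes $j-1$ message labels
$M_{k2},\dots,M_{kj}$ of rate $(t_{ji}v_{ki}/z_i-C\theta)^+$. The constant $C$ is chosen
below. The total message rate of user $k$ is $R_k-O(\theta)$. Set
\begin{align}
w_{k1}=-\sum_{l=2}^jb_lM_{kl},\qquad w_{kl}=b_1M_{kl}\ \ (2\le l\le j),
\qquad\text{so that }\sum_{l\le j}b_lw_{kl}=0\label{ker}
\end{align}
With $\alpha_j=\lambda2^{\nu_j/2}$, user $k\le i$ adds to $h_kX_{k,a+e_k}$ the signal
\begin{align}
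1_{\{k\le j\}}\big(\alpha_j\kappa_{a+e_k}\cw(\gamma,J_k)
+\alpha_i\cw(\gamma_{a+e_k},J_k)\big)
+\alpha_i\sum_{l\le j}\frac{\rho_l}{\rho_k}\,\cw(\gamma_{a+e_l},w_{kl})
\end{align}
The power constraints hold for a suitable $\lambda=2^{-O(\theta)}$.

\emph{Leakage.} By (\ref{int}), the component contributes to $Z_a$ the signal
\begin{align*}
\alpha_j\beta\sum_{l\le j}b_l\cw(\gamma,J_l)+\alpha_i\sum_{l\le j}\rho_l\xi_l
\end{align*}
where $\xi_l$ is a stream with label $\Sigma_l=J_l+\sum_{k\le i}w_{kl}$. By (\ref{ker}),
$\sum_lb_lJ_l=\sum_lb_l\Sigma_l$. So the contribution is determined by $Q$, the labels
$\Sigma_1,\dots,\Sigma_j$, and carries of $O(\theta)$ bits per symbol. The range of
$\Sigma_l$ is at most $2^{O(\theta)}$ times as large as that of $J_l$. Hence these labels
reveal at most $\sum_l(H(\Sigma_l)-H(J_l))=O(\theta)$ bits per block about the messages.
Different components and different $a$ have independent labels, so the normalized leakage
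is $O(\theta)$.

\emph{Reliability.} Now consider the labels sent in sub-channel $a$. A component places
the following streams in $Y_a$:
\begin{itemize}
\item in layer $j$, a stream with generator $\gamma$ and label $\bar J=\sum_{l\le j}J_l$;
\item in layer $i$, a stream with generator $\gamma_a$ and label
$\bar J+\sum_{k\le j}w_{kk}$;
\item in layer $i$, for each $k\le i$ and $l\le j$ with $k\ne l$, a stream with generator
$\gamma_{a-e_k+e_l}$ and label $w_{kl}$.
\end{itemize}
These generators are distinct since $L\ge3$. All labels are functions of the sums $\bar J$
and the messages. By (\ref{ker}), the labels $w_{kl}$ with $l\ne k$ determine the messages.

Let $\cS$ be a nonempty set of streams, and let $i_0$ be the smallest layer index in it. A
label vector that is wrong exactly on $\cS$ has the correct $\bar J$ in the components with
$j<i_0$, and the correct messages in those with $i<i_0$. If all the remaining rates are
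zero, there is no such vector. Otherwise, (\ref{Kb}) shows that there are at most
$2^{n(\nu_{i_0}-C\theta)+O(1)}$ of them. By (\ref{fS}), $f(\cS)\ge\nu_{i_0}-O(\theta)$,
with an implied constant that does not involve $C$. For $C$ large enough in terms of $K$,
Lemma~\ref{lem:dec} applies. This proves the first inclusion.

\emph{Converse.} We condition and normalize as in Section~\ref{sec:gap}, and write
$\lesssim$ and $\approx$ for relations that hold up to $O(E[\theta])$. Multiplying the noise
variance in each slot by a factor $\phi$ changes the input-output information of a Gaussian
channel by at most $\bar E|\log\phi|$. Indeed, adding noise cannot raise the information or
lower the output entropy. The same is true conditioned on $W$. Thus, in a single-user
observation, we may replace $h_k$ or $g_k$ by $1$ at a cost of $O(E[\theta])$.

Let $X_k^{[j]}$, $Y^{[j]}$ and $Z^{[j]}$ be observations of $X_k$, $\sum_kh_kX_k$ and
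$\sum_kg_kX_k$ in Gaussian noise of variance $2^{\nu_j}$. We obtain observation $j$ from
observation $j+1$ by adding independent noise, with $Y^{[K+1]}=Y$ and $Z^{[K+1]}=Z$. Define
\begin{align*}
x_{kj}=I\big(X_k;X_k^{[j+1]}\big|X_k^{[j]}\big),\qquad
u_{kj}=I\big(X_k;X_k^{[j+1]}\big|X_k^{[j]},W_k\big)
\end{align*}
and $v_{kj}=x_{kj}-u_{kj}=I(W_k;X_k^{[j+1]}|X_k^{[j]})\ge0$. Put
$u_j=\max_{k\le j}u_{kj}$ and $z_j=\max_{k\le j}v_{kj}$. The power constraint gives
$I(X_k;X_k^{[k]})\le1$. Together with Fano's inequality, this gives
$R_k\approx I(W_k;X_k^{[K+1]})\approx\sum_{j\ge k}v_{kj}$.

Conditioning on the inputs of the other users can only lower the entropy of $Z^{[j+1]}$
given $Z^{[j]}$, and similarly for $Y$. Therefore
\begin{align}
I(X;Z^{[j+1]}|Z^{[j]})\gtrsim x_{kj},\qquad
I(X;Y^{[j+1]}|Y^{[j]},W)\gtrsim u_{kj}\label{layer}
\end{align}
By (\ref{layer}), secrecy and (\ref{sub}),
\begin{align*}
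\sum_{j\le i}\max_{k\le j}x_{kj}\lesssim I(X;Z^{[i+1]})\approx I(X;Z^{[i+1]}|W)
\lesssim\sum_{j\le i}\sum_{k\le j}u_{kj}
\end{align*}
In each layer, choose the user with $v_{kj}=z_j$ and cancel its $u_{kj}$ from both sides.
This gives (\ref{Ke}) up to $O(E[\theta])$.

Next, splitting the noise of $Y^{[i]}$ equally among the users shows that
$I(W;Y^{[i]})\lesssim\sum_kI(W_k;X_k^{[i]})$. Hence, by Fano's inequality and (\ref{layer}),
\begin{align*}
\nu_i\ge I(X;Y|Y^{[i]})&=I(W;Y)-I(W;Y^{[i]})+I(X;Y|Y^{[i]},W)\\
&\gtrsim\sum_{j\ge i}\sum_{k\le j}v_{kj}+\sum_{j\ge i}u_j
\end{align*}
which is (\ref{Kb}) up to $O(E[\theta])$. The system defining $\cR_K$ has the solution $0$,
and its matrix depends only on $K$. By Hoffman's bound, $(R_1,\dots,R_K)$ is within
$O(E[\theta])$ of $\cR_K$. Since $\cR_K$ is closed under lowering rates, the second
inclusion follows.
\end{proof}

For Rayleigh fading with variances $\sigma_{h_k}^2$ and $\sigma_{g_k}^2$, we may absorb
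$\sigma_{h_k}^2$ into $\bar P_k$. The gap then depends only on $K$ and the ratios
$\sigma_{g_k}/\sigma_{h_k}$.

\section{Numerical Results}
The constant in Theorem~\ref{th:gap} covers all fading distributions at once. For a specific
distribution, the same methods can give much closer bounds.

\begin{Theo}\label{th:ray}
Let $K=2$, let the four coefficients be i.i.d.\ $\mathcal{CN}(0,1)$, and let
$\bar P_1=\bar P_2=P$. For every $P>0$,
\begin{align}
(\log P-1.7)^+\,\cD_2\ \subseteq\ \cC\ \subseteq\ \big(\log(P+0.7)+2.9\big)\,\cD_2
\end{align}
The two bounds differ by less than $2.5$ bits per user and $3.3$ bits in sum rate.
\end{Theo}

\begin{proof}
The nonzero vertices of $\cD_2$ are $(\frac12,0)$, $(0,\frac12)$ and $(\frac13,\frac13)$.
For the last one, we use the alignment pattern of \cite{XU1,MXU} on the aligned channel with
$\Gamma=\mathbb Z_3$ and $(e_1,e_2)=(0,1)$. Both users send Gaussian noise in sub-channel
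$0$. Users $1$ and $2$ send Gaussian message symbols in sub-channels $2$ and $1$,
respectively. Every symbol has power $P'=3P/2$. For the other two vertices, we use ESA,
i.e., $\Gamma=\mathbb Z_2$. One user sends a message symbol in one sub-channel, and the other
user sends noise in the other, with $P'=2P$. In both cases, Lemma~\ref{lem:match} gives each
message the rate
\begin{align*}
\frac1{|\Gamma|}E\left[\log(1+P'|h_k|^2)
-\log\left(1+\frac{P'|g_k|^2}{1+P'|g_{k'}|^2}\right)\right]
\ge\frac{\log P'-(1+\gamma_E)\log e}{|\Gamma|}
\end{align*}
Here $\gamma_E$ is Euler's constant, and we used $E\ln|h_k|^2=-\gamma_E$ and
$E\ln(1+|g_k/g_{k'}|^2)=1$. The numerator exceeds $\log P-1.7$.

For the outer bound, repeat the proof of Theorem~\ref{th:gap} without $T$, without rescaling
the gains, and with $F=\max\{1,|g_1/h_1|^2,|g_2/h_2|^2\}$. Now $S_k$ is degraded with respect
to $Y_k$ in every slot, so (\ref{key}) becomes $R_k\le r_k+u_{k'}$. Moreover,
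\begin{align*}
r_k=I(W_k;Y_k)-I(W_k;S_k)\le I(X_k;Y_k)-I(X_k;S_k)
\le E\log\frac{F|h_k|^2}{|g_k|^2}=1+\frac{\log e}2
\end{align*}
because $\Pr(F\le x)=x^2/(1+x)^2$ for $x\ge1$. Let $\mu=\max_k|h_k|^2$. Its density is
$2e^{-x}-2e^{-2x}$, so $E\ln\mu=\ln2-\gamma_E$ and $E[1/\mu]=2\ln2$. By Jensen's inequality,
\begin{align*}
R_1+R_2+u_{k'}\le I(X;Y)\le E\log\mu+\bar E\log(1/\mu+q_1+q_2)
\le2-\gamma_E\log e+\log(P+\ln2)
\end{align*}
Adding these bounds gives $R_1+R_2+R_k\le\log(P+\ln2)+2.89$.

The difference between the two scale factors is largest at $\log P=1.7$, where it is below
$4.9$. Points of $\cD_2$ satisfy $d_k\le\frac12$ and $d_1+d_2\le\frac23$, which gives the
stated gaps.
\end{proof}

For example, at $40$ dB the secrecy sum capacity lies between $7.7$ and $10.8$ bits. With
constant powers, the ESA sum rate (\ref{esa}) has the high-SNR asymptote
$\frac12(\log2P-(1+\gamma_E)\log e)$, which is about $6.0$ bits at this SNR.

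\section{Conclusions}
In this paper, we characterized the secrecy capacity region of the two-user fading MAC-WT to
within $13.5$ bits per user, uniformly over the powers and over all fading distributions with
a threefold phase symmetry. The scheme groups three fading states and uses linear codes across
the fading magnitudes. We also found the $K$-user region to within a gap that is independent of
the powers.

Two questions remain open. First, we have not found the exact region, and our gaps do not vanish
at high SNR. Second, for $K\ge3$ our gap depends on the fading distribution, and we have not
obtained a uniform approximation like the one for two users.

\appendix
\section{Proofs of Lemmas~\ref{lem:wt} and~\ref{lem:match}}\label{app:A}
\emph{Lemma~\ref{lem:wt}.} Draw $Q^b$ i.i.d. Given $Q^b$, draw codewords $V_k^b(w_k,j_k)$, where
$j_k$ is a private uniform index with $\lceil2^{b\Lambda_k}\rceil$ values. User $k$ generates
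$X_k^b$ memorylessly from its codeword and $Q^b$. Single-user decoding recovers $w_k$ if its rate
is below $I(V_k;Y|Q)-\Lambda_k$. A user of rate zero need not be decoded.

For secrecy, we use the argument of \cite{HK}. The leakage is at most the expected logarithm of
the ratio between the density of $Z^b$ given the messages and the codebook, and its density given
$Q^b$. The former is an average over index tuples. Group these tuples by the set $\cS$ on which
they agree with the true tuple, and apply Jensen's inequality to the codewords that were not sent.
With $\imath_\cS$ the information density of $(V_\cS^b,Z^b)$ given $Q^b$, the average leakage is
at most
\begin{align*}
E\log\sum_\cS2^{\imath_\cS-b\Lambda(\cS)}\le K+\sum_\cS E\big(\imath_\cS-b\Lambda(\cS)\big)^+=o(b)
\end{align*}
by the law of large numbers in $L^1$. By the same law, the power of the code converges in $L^1$ to
its mean. Hence some sequence of codebooks meets the reliability, secrecy and power requirements
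together.

\medskip
\emph{Lemma~\ref{lem:match}.} Assign $\lceil(1+\epsilon)n\rceil$ slots in advance to each character.
Mark a slot of character $\chi$ with the quantized value of $\Omega^{\bar\chi}$. By invariance, the
marks are i.i.d.\ with the distribution of $\hat\Omega$. The $j$th slot with character $\chi$ and
mark $\omega$ carries the $\chi$-th transformed symbol of the $j$th aligned use with state $\omega$.
Surplus slots are idle. This rule is causal and meets the power constraints strictly. With
probability tending to one, every symbol is sent.

Fix true states for which this happens. Each transformed output is $U+U'+N$, where $U+N$ is the
output of (\ref{al}), and $U'$ is a function of the inputs with power at most $\epsilon^2\Pi$, where
$\Pi=(\sum_k\sqrt{\bar P_k})^2$. Split $N$ into independent parts $N_1$ and $N_2$ of variances
$1-\epsilon$ and $\epsilon$. For $V=(Q,V_\cS)$, with $\cS$ possibly empty,
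\begin{align*}
I(X;U+U'+N|V)&\le I(X;U+N_1|V)+I(X;U'+N_2|V)\\
&\le I(X;U+N|V)+\eta_0,\qquad \eta_0=\log\frac{1+\epsilon\Pi}{1-\epsilon}
\end{align*}
The same bound holds with $U$ and $U+U'$ exchanged. Since
$I(V_\cS;\cdot\,|Q)=I(X;\cdot\,|Q)-I(X;\cdot\,|Q,V_\cS)$, each information in the lemma changes by at
most $2\eta_0$.

If some symbols are not sent, the eavesdropper sees only part of such an output, so its bound still
holds. The information of the legitimate receiver is nonnegative in that case. Now apply
Lemma~\ref{lem:wt}, treating a whole block as one letter and the true states as part of both outputs.
Letting $n\to\infty$ proves the lemma with $\eta=4\eta_0$.

\section{Rate Allocation for the Two-User CEA Scheme}\label{app:B}
Here we prove Lemma~\ref{lem:split}. Bars denote expectations. Let $R=R_1+R_2$ and
$\beta=\bar p+\bar m-R$, which is nonnegative by (\ref{Rd}). Start with $r_k=(R_k-\beta)^+$. By
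(\ref{Rc}) and (\ref{Rd}),
\begin{align}
r_k\le\min(R_k,\bar p_k),\qquad r_1+r_2\le\bar p\label{priv}
\end{align}
Increase $r_1$ and $r_2$ subject to (\ref{priv}) until neither can grow. Put $y_k=R_k-r_k$, so that
$0\le y_k\le\beta$, and let $y=y_1+y_2$. Set $t=(y-\beta)^+\le\min(y_1,y_2)$ and $s_k=y_k-t$. Sets of
private streams satisfy the lemma by (\ref{priv}). For the other sets, there are two cases.

\begin{enumerate}
\item $r_1+r_2=\bar p$. Then $y=R-\bar p$ and $t=(2y-\bar m)^+$. By (\ref{Rb}), for $j,k\in\{1,2\}$,
\begin{align}
2s+3t=2y-t\le\bar m,\quad s+2t=y\le E(m-\delta_k)^+,\quad t\le E(m-\delta_j-\delta_k)^+
\label{three}
\end{align}
The last inequality uses $(m-\delta_j)^++(m-\delta_k)^+\le m+(m-\delta_j-\delta_k)^+$, which holds by
convexity.

Call $(b-p)^+$ the excess of a stream of height $b$. Private heights are at most $p$. So the largest
height in a set is at least its largest private height (zero if there is none) plus its largest
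excess. It therefore suffices to bound the rate of the non-private streams in the set by their expected
largest excess. By (\ref{heights}), the excesses are $(m-\delta_k)^+$ for paired stream $k$,
$(m-2\delta_k)^+$ for covered stream $k$, and $(m-\delta_1-\delta_2)^+$ for the jamming stream. Recall
that $\min(\delta_1,\delta_2)=0$.
\begin{enumerate}
\item If the set contains a paired or covered stream of each user, the largest excess is $m$, and the
rate is at most $2s+3t$.
\item Otherwise, if it contains paired stream $k$, or both covered stream $k$ and the jamming stream, the
largest excess is $(m-\delta_k)^+$, and the rate is at most $s+2t$.
\item In the remaining sets, the only non-private stream is a covered stream or the jamming stream, and
its rate is $t$.
\end{enumerate}
The three inequalities in (\ref{three}) settle these three possibilities in order.

\item $r_1+r_2<\bar p$. Then $r_k=\min(R_k,\bar p_k)$ for both users. Since
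$\bar p\le\bar p_1+\bar p_2$, one of the $y_k$ is zero, say $y_2$. Hence $t=0$, and we may ignore the
jamming and covered streams. By (\ref{Ra}), $s=y_1=(R_1-\bar p_1)^+\le\bar m$.
\begin{enumerate}
\item A set with both paired streams has rate at most $R+s\le R+\beta=\bar p+\bar m$.
\item A set whose only paired stream is $k$, and which contains private stream $k'$, has rate at most
$R\le E\max(p_k+m,p)$, by (\ref{Rb}).
\item A set whose only paired stream is $k$, and which does not contain private stream $k'$, has rate at
most $r_k+s\le\bar p_k+\bar m$.
\end{enumerate}
In each case, the bound is the expected largest height of the set.
\end{enumerate}

\end{document}
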